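\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{The asymmetric annihilation process at an arbitrary rate:\\
spectral gap, cutoff and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
The asymmetric annihilation process of Ayyer and Mallick is an exclusion
process on $L$ sites with open boundaries, in which adjacent particles
annihilate at rate $\lambda>0$. It has been solved only at the free fermion
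point $\lambda=1$. We determine its large-scale behaviour for every
$\lambda>0$ and all positive boundary rates. The spectral gap is bounded
below uniformly in $L$. There is cutoff at time $L$, with a window of order
$\sqrt L$. The steady state density at site $k$ is asymptotic to
$1/(2\sqrt{\pi k})$, and on the scale $\sqrt k$ the particles converge to the
Pfaffian point process of real eigenvalues of the real Ginibre ensemble. We
prove these results for a general class of driven annihilating gases, with
partially asymmetric hopping and finite-range interactions of any strength.

\medskip\noindent\textbf{R\'esum\'e.}
Le processus d'annihilation asym\'etrique d'Ayyer et Mallick n'a \'et\'e
r\'esolu que pour le taux d'annihilation $\lambda=1$. Nous d\'eterminons son
comportement \`a grande \'echelle pour tout $\lambda>0$. Le trou spectral est
minor\'e uniform\'ement en la taille $L$, et un cutoff a lieu au temps $L$,
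avec une fen\^etre d'ordre $\sqrt L$. La densit\'e stationnaire au site $k$
est \'equivalente \`a $1/(2\sqrt{\pi k})$, et les particules convergent, \`a
l'\'echelle $\sqrt k$, vers le processus pfaffien des valeurs propres
r\'eelles de l'ensemble de Ginibre r\'eel. Les preuves s'appliquent \`a une
classe g\'en\'erale de mod\`eles avec interactions de port\'ee finie.
\end{abstract}

\section{Introduction}\label{sec:intro}

Much of what is understood about driven systems with open boundaries comes
from a few exactly solvable models. The best known is the totally asymmetric
simple exclusion process (TASEP) on $L$ sites, where particles enter at rate
$\alpha$, hop to the right at rate $1$ and leave at rate $\beta$. Its steady
state, found in \cite{DEHP}, has three phases selected by the boundary rates.
These phases also govern the relaxation. The mixing time is linear in $L$,
with cutoff, in the high and low density phases \cite{ES}. In the maximal
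current phase it is superlinear \cite{Schmid}, and the Bethe Ansatz shows that
the spectral gap closes \cite{dGE}.

Ayyer and Mallick \cite{AM} added a reaction to the TASEP: two adjacent
particles annihilate at rate $\lambda$. For $\lambda=1$ they constructed the
steady state, found that the density decays like $k^{-1/2}$ with the distance
$k$ from the source, and conjectured the characteristic polynomial of the
Markov matrix. Ayyer and Strehl \cite{AS} proved this conjecture, which
implies a spectral gap independent of $L$. Strehl \cite{Strehl} later treated
site-dependent rates in detail. Throughout this work the annihilation rate
equals the hopping rate, and the model then reduces to free fermions. For
other values of $\lambda$ the equations for the correlations do not close, and
the particle system is neither reversible nor monotone.

One would like to know whether the behaviour at $\lambda=1$ is caused by
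annihilation or by solvability. Renormalization group calculations
\cite{Peliti,Lee} predict the former: in one dimension the reaction rate
should disappear from the leading asymptotics, amplitudes included. Exact
results for annihilating particles on the line are numerous
\cite{BG,Schutz,TZ,GPTZ,Sniady,TZ2}, but they rest on a duality or a Pfaffian
structure that a generic reaction rate destroys. Van den Berg and Kesten
\cite{BK} obtained asymptotics for partial reactions in high dimensions, where
the behaviour is of mean field type. As far as we know, nothing has been
proved about the large $L$ behaviour of the model of \cite{AM} when
$\lambda\notin\{0,1\}$.

In this article we prove the predicted universality for the steady state, and
we also determine the relaxation. For all $\alpha,\beta,\lambda>0$ the
spectral gap stays positive as $L\to\infty$, the mixing time is
$L+O(\sqrt L)$, the density at site $k$ is asymptotic to $1/(2\sqrt{\pi k})$,
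and the correlations are those of annihilating Brownian motions. In particular,
any positive annihilation rate removes the TASEP phases from these
asymptotics. The proof uses no small parameter, and it applies to general
finite-range interactions between the particles.

The main observation is that the process differs from a solvable one only
where two particles are close, and that a particle can be close to another for
only a bounded mean time before it dies. The total error is therefore
controlled by the number of particles. Since the solvable process makes that
number small, the estimate closes. We use the classical duality between the
voter model and coalescing random walks \cite{Liggett}. The idea of following
dual paths through the places where a spin system departs from the voter model
is familiar from voter model perturbations \cite{CDP}, where the departure is
assumed small. Our coupling follows the leftmost discrepancy between two
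copies, in the spirit of the second class particle arguments of \cite{GNS}.

Sec.~\ref{sec:mod} defines the model and its generalization, and
Sec.~\ref{sec:known} recalls the solvable case. In Sec.~\ref{sec:main} we
state the main theorem and set up the dual paths. Sec.~\ref{sec:dil} contains
the key estimate. We apply it to the spectrum and the mixing time in
Sec.~\ref{sec:spec}, and to the steady state in Sec.~\ref{sec:ss}.

\section{The model}\label{sec:mod}

A state is a bitvector $\eta=\eta_1\ldots\eta_L$ with $L\ge2$, where
$\eta_j=1$ means that site $j$ holds a particle. We put $\eta_j=0$ for
$j\notin[1,L]$. The model of \cite{AM} has three groups of rules.
\begin{itemize}
\item In the bulk, $10\to01$ at rate $1$ and $11\to00$ at rate $\lambda$.
\item At site $1$, $0\to1$ at rate $\alpha$ and $1\to0$ at rate $\alpha\lambda$.
\item At site $L$, $1\to0$ at rate $\beta$.
\end{itemize}
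For $1\le j<L$ let $\psi_j$ be the involution that complements $\eta_j$ and
$\eta_{j+1}$. Let $\psi_0$ complement $\eta_1$, and let $\psi_L$ complement
$\eta_L$. Each rule above applies one of these involutions. We allow much more
general rates.

\begin{defn}\label{def:model}
Fix $p>q\ge0$, an integer $R\ge1$, and $0<\kappa\le K$. A site $j$ with
$1\le j<L$ is \emph{crowded} if $[j-R,j+R]$ contains at least two particles.
A \emph{driven annihilation process} is a Markov chain with transitions
$\eta\to\psi_j\eta$, for $0\le j\le L$, whose rates $r_j(\eta)$ satisfy the
following.
\begin{enumerate}
\item[(i)] We have $0\le r_j\le K$, and $r_j$ depends only on the bits in
$[j-R,j+R]$.
\item[(ii)] We have $r_0\ge\kappa$. For $1\le j\le L$, we have $r_j\ge\kappa$
if $\eta_j=1$, and $r_j=0$ if $\eta_j=\eta_{j+1}=0$.
\item[(iii)] If $1\le j<L$ and $j$ is not crowded, then
$r_j=p\eta_j+q\eta_{j+1}$.
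\end{enumerate}
\end{defn}

Thus an isolated particle in the bulk hops to the right at rate $p$ and to the
left at rate $q$. Subject to (i) and (ii), the rates at crowded sites and at
the boundaries are arbitrary, and may vary with $j$ and $L$. The model of
\cite{AM} with $\alpha,\beta,\lambda>0$ is a case with $p=1$, $q=0$, $R=1$.
Its partially asymmetric version, with site-dependent annihilation rates
bounded above and away from zero, is also included.

By (ii) the chain is irreducible. We denote its Markov matrix by $M_L$, its
steady state by $\pi_L$, and steady state expectations by $\av{\cdot}$. The
\emph{current} from site $k$ and the \emph{distance to equilibrium} are
\[
J_k=\av{r_k\,(\eta_k-\eta_{k+1})}\quad(1\le k\le L),\qquad
d_L(t)=\max_\eta\big\|\Prob_\eta(\eta(t)\in\cdot\,)-\pi_L\big\|_{\mathrm{TV}}.
\]
In particular $J_L$ is the mean rate at which particles leave on the right.
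Finally, we put
\[
v=p-q,\qquad \sigma^2=p+q,\qquad b_k=\sigma\sqrt{k/v}.
\]
The length $b_k$ measures the fluctuations of an isolated particle that has
travelled a distance $k$. In the model of \cite{AM} we have $v=1$ and
$b_k=\sqrt k$.

\section{The solvable case}\label{sec:known}

We recall two known results. The first serves only for comparison.

\begin{thm}[Ayyer and Strehl \cite{AS}]\label{thm:AS}
For the model of \cite{AM} with $\lambda=1$, the characteristic polynomial of
$M_L$ is $A_L(x)A_L(x+2\alpha+\beta)B_L(x+\beta)B_L(x+2\alpha)$, where
\[
A_L(x)=\prod_{k\ge0}(x+2k)^{\binom{L-1}{2k}},\qquad
B_L(x)=\prod_{k\ge0}(x+2k+1)^{\binom{L-1}{2k+1}}.
\]
\end{thm}

For $L\ge3$ the spectral gap is therefore
$\min\{2,\,1+2\alpha,\,1+\beta,\,2\alpha+\beta\}$.

The second result describes our limit object. For $x_1<\dots<x_{2n}$, run
standard coalescing Brownian motions from these points. Let
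$H(x_1,\dots,x_{2n})$ be the probability that at time $1$ every cluster
consists of an even number of them. Equivalently, annihilating Brownian motions
from these points are extinct at time $1$. Put
$F(x)=\pi^{-1/2}\int_x^\infty e^{-z^2/4}\,dz$.

\begin{thm}[Tribe and Zaboronski \cite{TZ}]\label{thm:TZ}
There is a simple point process $\Xi$ on $\mathbb R$, of intensity
$1/(2\sqrt\pi)$, such that
\[
\E\,(-1)^{\Xi((x_1,x_2]\,\cup\,\cdots\,\cup\,(x_{2n-1},x_{2n}])}
=H(x_1,\dots,x_{2n})=\operatorname{Pf}\big[F(x_j-x_i)\big]_{i<j}.
\]
It is a Pfaffian point process, and it is the state at time $1$ of
annihilating Brownian motions under the maximal entrance law. Its points,
divided by $\sqrt2$, have the law of the bulk limit of the real eigenvalues of
the real Ginibre ensemble.
\end{thm}

\section{Universal properties of the model}\label{sec:main}

We can now state the main result. Let $\Phi$ be the standard normal
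distribution function.

\begin{thm}\label{thm:main}
Fix $p,q,R,\kappa,K$. The following hold uniformly over all driven
annihilation processes with these parameters.
\begin{enumerate}
\item \emph{Spectral gap.} There is $c>0$, independent of $L$, such that every
nonzero eigenvalue of $M_L$ has real part at most $-c$.
\item \emph{Cutoff.} We have
\[
\limsup_{L\to\infty}d_L\Big(\frac{L+zb_L}{v}\Big)\le1-\Phi(z)
\quad(z\in\mathbb R),\qquad
\lim_{z\to-\infty}\liminf_{L\to\infty}d_L\Big(\frac{L+zb_L}{v}\Big)=1.
\]
\item \emph{Current and density.} As $k\to\infty$, uniformly in $L\ge k$,
\[
J_k\sim\frac{v}{2\sqrt\pi\,b_k}.
\]
If in addition $L-k\to\infty$, or if $q=0$ and $k<L$, then
$\av{\eta_k}\sim1/(2\sqrt\pi\,b_k)$.
\item \emph{Correlations.} If $k\to\infty$ and $(L-k)/\sqrt k\to\infty$, then
under $\pi_L$ the point process $\Xi_k=\sum_j\eta_j\,\delta_{(j-k)/b_k}$
converges in distribution to $\Xi$, in the vague topology.
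\end{enumerate}
\end{thm}

By part 2, the first time $t_\varepsilon$ at which $d_L$ falls to
$\varepsilon\in(0,1)$ is $L/v+O_\varepsilon(\sqrt L)$. The order of this window
is exact. Indeed $t_{1/2}\ge L/v-O(\sqrt L)$, while for any $A$ the Gaussian
bound gives $t_\varepsilon\le L/v-A\sqrt L$ if $\varepsilon$ is close enough to
$1$ and $L$ is large.

Below, $C$ and $c$ are positive constants that depend only on $p,q,R,\kappa,K$
and may change from line to line. We use $0^0=1$. We also use Bernstein's
inequality in the following form. If a process has jumps $\pm1$ at a bounded
rate, then the probability that its martingale part moves by $d$ within time
$T$ is at most $2\exp(-c\min\{d,d^2/T\})$.

\paragraph{Spins.}
Encode a state by spins $s_0,\dots,s_L\in\{\pm1\}$ with
$\eta_j=\ind{s_{j-1}\ne s_j}$. Then $\psi_j$ flips the single spin $s_j$. The
spin dynamics is symmetric under $s\mapsto-s$. Hence $\pi_L$, together with an
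independent fair sign $s_0$, is stationary for the spins, and we use
$\av{\cdot}$ for this law too. Let $\chi_j$ be the indicator that $j$ is
crowded, with $\chi_j=0$ for $j\notin[1,L-1]$. Call $j$ \emph{free} if
$1\le j<L$ and $\chi_j=0$.

We construct the spins from independent Poisson processes of \emph{events}.
Each $j\in\Z$ carries \emph{left arrows} at rate $p$, \emph{right arrows} at
rate $q$, and \emph{rings} at rate $K$. Each ring has a uniform mark in
$[0,K]$. Each left arrow is independently \emph{strong} with probability
$\kappa/p$; note that $\kappa\le p$ by (ii) and (iii). Site $0$ also carries
\emph{resets} at rate $2\kappa$, each with a fair sign. The events act as
follows.
\begin{itemize}
\item At a free site $j$, a left arrow sets $s_j=s_{j-1}$, and a right arrow
sets $s_j=s_{j+1}$.
\item At any other site $j\in[1,L]$, a strong left arrow sets $s_j=s_{j-1}$,
and a ring flips $s_j$ if its mark is less than $r_j-\kappa\eta_j$.
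\item At site $0$, a reset sets $s_0$ equal to its sign, and a ring flips $s_0$
if its mark is less than $r_0-\kappa$.
\end{itemize}
All other events have no effect. In each case $s_j$ flips at rate $r_j$. The
effect of an event at $j$ depends only on the spins in $[j-R-1,j+R]$. We write
$\nu=p+q+K$ for the total rate of events at a site $j\ne0$.

\paragraph{Dual paths.}
The \emph{dual path} $(X_u)_{0\le u\le t}$ from $(k,t)$ starts at site $k$ and
runs backwards in time, so that $X_u$ is its position at time $t-u$. It steps
to the left at each left arrow it meets, and to the right at each right arrow.
Dual paths are coalescing random walks on $\Z$ with drift $-v$ and variance
$\sigma^2$ per unit time, and they are independent of $s(0)$. A path from
$k\le L$ visits $L$ with probability at most $(q/p)^{L-k}$, and its mean time
at any one site is at most $1/v$.

Let $X,X'$ be the paths from $(k-1,t)$ and $(k,t)$, and put
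\[
h(u)=\Prob(X_u\ne X'_u),\qquad
G_u(k,j)=\Prob\big(X_u\ne X'_u,\ j\in\{X_u,X'_u\}\big).
\]
Let $V$ be a walk from $0$ that jumps in each direction at rate $\sigma^2$.
The reflection principle gives $\Prob(X'_u-X_u>n)=\Prob(V_u\in\{n,n+1\})$ for
$n\ge0$. By the local central limit theorem, as $u\to\infty$,
\begin{equation}\label{eq:h}
h(u)\sim(\pi\sigma^2u)^{-1/2},\qquad
\Prob(0<X'_u-X_u\le n)=o(u^{-1/2})\quad\text{if }n=o(\sqrt u).
\end{equation}
By translation invariance,
\begin{equation}\label{eq:G}
\sum_{k\in\Z}G_u(k,j)=2h(u)\le C(1+u)^{-1/2}.
\end{equation}
A \emph{defect} is an event at a site that is crowded just before the event.

\begin{lem}\label{lem:dual}
Consider the process with any initial distribution.
\begin{enumerate}
\item If the dual path from $(k,t)$ stays in $[1,L-1]$ and meets no defect,
then $s_k(t)=s_{X_t}(0)$. If the paths from $(k-1,t)$ and $(k,t)$ merge, and
both satisfy these conditions up to and including the merging event, then
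$\eta_k(t)=0$.
\item The mean number of defects that the path from $(k,t)$ meets at site $j$
during $du$ is $\nu\,\Prob(X_u=j)\,\E\chi_j(t-u)\,du$. For the defects met by
the paths from $(k-1,t)$ and $(k,t)$ up to their merging, the same formula
holds with $G_u(k,j)$ in place of $\Prob(X_u=j)$.
\end{enumerate}
\end{lem}

\begin{proof}
At a free site, arrows copy spins and rings do nothing. So the spin is
constant along a path that meets events only at free sites, which proves the
first part. For the second, the paths before backward time $u$ depend only on
the events after time $t-u$. The state just before time $t-u$ depends only on
$s(0)$ and the earlier events. These are independent, and the claim is the
Mecke formula for the Poisson process of events at $j$.
\end{proof}

\section{Dilution of the particles}\label{sec:dil}

We show that crowded sites are rare away from the source, whatever the initial
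state. A particle keeps its identity when it hops. Call it \emph{hindered} if
it is at site $1$ or $L$, or if another particle is within distance $2R$.

\begin{lem}\label{lem:tag}
\begin{enumerate}
\item Two consecutive particles at sites $x<y\le x+2R$ annihilate each other
within unit time, at a bond inside $[x,y]$, with probability at least $c$.
\item Follow a particle from a stopping time until it disappears. The total
time $\Theta$ for which it is hindered satisfies $\Prob(\Theta>u)\le Ce^{-cu}$.
\item Let $T\ge1$ and $d\ge T^{2/3}$. The probability that this particle,
within time $2T$, strays by $d/2$ or more from uniform motion at speed $v$ is
at most $Ce^{-c\sqrt d}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each of the moves $\psi_x,\psi_{x+1},\dots,\psi_{y-1}$ has rate at least
$\kappa$ when its turn comes. The moves that alter $[x,y]$ have total rate at
most $(2R+2)K$. So with probability at least $c$ the listed moves are the first
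to alter $[x,y]$, and they occur in order within unit time. This proves part 1.

A particle at site $1$ or $L$ is removed at rate at least $\kappa$. Together
with part 1, this shows that any hindered particle disappears within unit time
with probability at least $c$. Make a first trial when the particle is first
hindered, and each later trial at the first hindered moment at least one time
unit after the previous trial. The number of trials has a geometric tail, and
it bounds $\Theta$. This proves part 2.

An unhindered particle has drift exactly $v$ by (iii), and a hindered one has
bounded drift. So the deviation in part 3 is a martingale plus $O(\Theta)$.
Apply part 2 and Bernstein's inequality, noting that $d^2/T\ge\sqrt d$.
\end{proof}

The next proposition is the key estimate. It concerns a tube of width $w$ that
moves with the particles.

\begin{prop}\label{prop:tube}
Let $T\ge1$, $w\ge T^{2/3}$ and $x\ge5w$. For every $L$ and every initial
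distribution,
\[
\E\int_T^{2T}\sum_{|j-x-vt|\le w}\chi_j(t)\,dt\le\frac{Cw}{\sqrt T}.
\]
\end{prop}

\begin{proof}
We may assume $w\ge2R+2$, since otherwise $T$ and $w$ are bounded. For
$m=1,\dots,4$ let $I_m(t)=\{j\in\Z:|j-x-vt|\le mw\}$, and let $n_m(t)$ be the
number of particles in $I_m(t)$ at time $t$.

We first bound crowding by the number of particles. For $m\le3$ and
$0\le t\le T$ we claim that
\begin{equation}\label{eq:step1}
\E\int_t^{2T}\sum_{j\in I_m(u)}\chi_j(u)\,du\le C\big(\E n_{m+1}(t)+1\big).
\end{equation}
Every crowded site has a hindered particle within distance $R$. Apply part 2 of
Lemma~\ref{lem:tag} to each particle from the first time $u\in[t,2T]$ at which
it is within distance $R$ of $I_m(u)$. This bounds the left side by $C$ times
the mean number of particles for which such a time exists.

The particles in $I_{m+1}(t)$ contribute at most $\E n_{m+1}(t)$ to this
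number. A particle at distance $mw+d$ from $x+vt$ at time $t$, with $d>w$, must
stray by at least $d-R\ge d/2$. By part 3 of Lemma~\ref{lem:tag}, all these
particles together contribute at most $C$. On average at most $2KT$ particles
are created after time $t$. Each of them starts at site $1$ and must stray by
at least $w/2$, so they contribute at most $CTe^{-c\sqrt w}\le C$. This proves
\eqref{eq:step1}.

We next bound the number of particles by crowding. Let $t\le T$ and
$k\in I_2(t)\cap[1,L]$. Except with probability $Ce^{-c\sqrt w}$, the dual
paths from $(k-1,t)$ and $(k,t)$ lie in $I_3(t-u)$ for all $u\le t$, and in
particular they avoid site $0$. If this holds and $\eta_k(t)=1$, then by
Lemma~\ref{lem:dual} the paths fail to merge, or visit $L$, or meet a defect
no later than their merging. Therefore
\[
\E\eta_k(t)\le h(t)+2(q/p)^{L-k}+Ce^{-c\sqrt w}
+\nu\int_0^t\sum_{j\in I_3(t-u)}G_u(k,j)\,\E\chi_j(t-u)\,du.
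\]
Sum over $k$ and integrate over $t\in[0,T]$. By \eqref{eq:G},
\[
\int_0^T\E n_2(t)\,dt\le Cw\sqrt T+CT
+C\sqrt T\;\E\int_0^T\sum_{j\in I_3(u)}\chi_j(u)\,du.
\]
The last expectation is at most $Cw$, by \eqref{eq:step1} with $m=3$, $t=0$ and
the trivial bound $n_4(0)\le Cw$. So the right side is at most $Cw\sqrt T$, and
there is a deterministic $t\le T$ with $\E n_2(t)\le Cw/\sqrt T$. Now apply
\eqref{eq:step1} with this $t$ and $m=1$.
\end{proof}

\begin{cor}\label{cor:dil}
\begin{enumerate}
\item For $m\ge1$ we have $\sum_{j\ge m}\av{\chi_j}\le C/\sqrt m$. In the
stationary process, a given dual path meets a defect at some site $j\ge m$ with
probability at most $C/\sqrt m$.
\item Let $T\ge1$ and $0<\gamma\le1$. Take any initial distribution, and let
$U_t$ be any integer-valued process on the same probability space. Suppose that
for some number $y$ and all $t\le T$,
\begin{equation}\label{eq:hyp}
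\Prob\big(U_t<\gamma t\ \text{ or }\ |U_t-y|>t/\gamma\big)
\le\gamma^{-1}e^{-\gamma t}.
\end{equation}
Then, with a constant that also depends on $\gamma$,
\[
\E\int_0^T\Big(\ind{U_t\le R}+\sum_{|j-U_t|\le R}\chi_j(t)\Big)dt
\le C_\gamma\sqrt T.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $0<\delta\le1$ and $m\ge1$, and let $I\subset[\delta m,\infty)$ be an
interval of length at most $m/\delta$. We claim that
\begin{equation}\label{eq:box}
\E\int_m^{2m}\sum_{j\in I}\chi_j(t)\,dt\le C_\delta\sqrt m.
\end{equation}
This is trivial for bounded $m$. For large $m$, use
Proposition~\ref{prop:tube} with $w=\delta m/5$ and duration
$T'=\min\{m,w/(4v)\}$. For any $x\ge\delta m$ the tube contains the box
$[x,x+w]\times[T',2T']$. By the Markov property the bound also holds for later
time translates of these boxes. A bounded number of such boxes cover
$I\times[m,2m]$, which proves \eqref{eq:box}.

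In the steady state, \eqref{eq:box} gives
$\sum_{m\le j\le2m}\av{\chi_j}\le C/\sqrt m$. Sum this over dyadic scales. The
statement about defects then follows from Lemma~\ref{lem:dual}, since a dual
path spends mean time at most $1/v$ at each site.

For part 2, split $[1,T]$ into dyadic intervals $[m,2m]$. Let $m$ be large in
terms of $\gamma$, and let $t\in[m,2m]$. Outside the event in \eqref{eq:hyp},
we have $U_t>R$, and the sites within distance $R$ of $U_t$ lie in
$[y-3m/\gamma,\,y+3m/\gamma]\cap[\gamma m/2,\infty)$. So \eqref{eq:box} bounds
their contribution by $C_\gamma\sqrt m$. The exceptional events and the small
values of $m$ contribute at most $C_\gamma$ in total.
\end{proof}

\section{Spectrum and relaxation}\label{sec:spec}

Run two spin systems $s,s'$ with the same events, from arbitrary initial
states. We define a \emph{front} $Y_t\ge0$, with $Y_0=0$, to the left of which
the two copies agree. Let $t_*$ be the first time that $Y=L+1$. Call a site $j$
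\emph{bad} if $j\le0$, or if $t_*$ has not yet been reached and $j$ fails to be
free in at least one copy. The front moves as follows, all conditions being
evaluated just before the event.
\begin{itemize}
\item $Y\to Y+1$ at a reset if $Y=0$, at a strong left arrow at site $Y$ if
$Y\ge1$, and at any left arrow at site $Y$ if this site is not bad.
\item $Y\to j$ at an event at a site $j$ with $\max\{0,Y-R\}\le j<Y$, if $j$ is
bad, or if $j=Y-1$ and the event is a right arrow.
\end{itemize}

These rules preserve the property that $s_j=s'_j$ for all $j<Y$. Indeed,
suppose $t_*$ has not been reached. An event at $j<Y-R$ acts identically on the
two copies. So does an event at a site $j<Y$ that is free in both, unless it is
a right arrow at $Y-1$. Each event that raises $Y$ makes the two spins at $Y$
equal. It follows that the copies coincide from time $t_*$ on.

The front has jumps of size at most $R$, at total rate at most $C$, and it
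always jumps up at rate at least $\kappa$. Let $S_t$ be the number of left
arrows that have occurred at the current site $Y$, minus the number of right
arrows that have occurred at the current site $Y-1$. Then $S$ is a random walk
that jumps up at rate $p$ and down at rate $q$.

Let $\zeta_t$ be the indicator that $[Y_t-R,Y_t]$ contains a bad site. Let
$N_t$ count the events up to time $t$ that occur in $[Y-R,Y]$ while $\zeta=1$.
When $\zeta=0$, the processes $Y$ and $S$ make the same jumps. Hence
\begin{equation}\label{eq:YS}
\sup_{u\le t}|Y_u-Y_0-S_u|\le CN_t,\qquad
\E N_t\le C\,\E\int_0^t\zeta_u\,du.
\end{equation}
Writing $\chi'$ for crowding in the second copy, we have
\begin{equation}\label{eq:zeta}
\zeta_t\le\ind{Y_t\le R}+\ind{Y_t=L,\ t<t_*}
+\sum_{|j-Y_t|\le R}\big(\chi_j(t)+\chi'_j(t)\big).
\end{equation}
The time integral of the second term has mean at most $1/\kappa$. These facts
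remain true when the coupled system is restarted from any state it can reach.

\begin{prop}\label{prop:front}
Uniformly in $L$ and in the two initial states:
\begin{enumerate}
\item there is $\theta>0$ such that $\Prob(Y_t\le y)\le Ce^{\theta y-ct}$ for
all $y,t\ge0$;
\item $\E\sup_{u\le t}|Y_u-vu|\le C\sqrt t$ for $t\ge1$;
\item $(Y_t-vt)/(\sigma\sqrt t)$ converges in law to a standard normal variable
as $t\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The displacement of $Y$ in time $t$ is dominated by $R$ times a Poisson
variable of mean $Ct$. So there is $B\ge1$ such that
$\Prob(|Y_t-Y_0|>Bt)\le e^{-t}$ from any state. If $T\ge1$ and we restart from
a state with $Y_0\ge2BT$, then \eqref{eq:hyp} holds with $y=Y_0$ and
$\gamma=1/B$. Apply Corollary~\ref{cor:dil} to each copy. With \eqref{eq:YS}
and \eqref{eq:zeta}, it gives
\[
\E(Y_T-Y_0)\ge vT-C\sqrt T.
\]
Fix $T$ so large that the right side is at least $1$, and put $y_0=2BT$. By the
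Poisson domination and a Taylor expansion, there is $\theta>0$ such that
\[
\E e^{-\theta(Y_T-Y_0)}\le1-\theta/2\qquad\text{whenever }Y_0\ge y_0.
\]
If instead $Y_0<y_0$, then $\Prob(Y_T\ge y_0+1)\ge c$, because the upward rate
is at least $\kappa$ and the total rate is bounded. Thus
$f(y)=\min\{1,e^{-\theta(y-y_0)}\}$ satisfies $\E f(Y_T)\le(1-c)f(Y_0)$ from
every state. Iterating gives $\E f(Y_t)\le Ce^{-ct}$, where times between
multiples of $T$ cost only a constant factor. Markov's inequality now gives
part 1.

By part 1, the front started at $0$ satisfies \eqref{eq:hyp} for all times,
with $y=0$ and a small fixed $\gamma$. Hence $\E N_t\le C\sqrt t$ for $t\ge1$.
Part 2 follows from \eqref{eq:YS} and Doob's inequality for $S$.

For part 3 it suffices to show that $N_t/\sqrt t\to0$ in probability. Fix
$\delta\in(0,1)$, let $t$ be large, and put $w=t^{2/3}$. We already know that
$\E N_{\delta t}\le C\sqrt{\delta t}$. By part 2, with probability
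$1-O(t^{-1/6})$ we have $|Y_u-vu|\le w-R$ for all $u\le t$. On this event, at
times $u\in[\delta t,t]$, we have $Y_u>R$, and all sites in the sum in
\eqref{eq:zeta} satisfy $|j-vu|\le w$.

Apply Proposition~\ref{prop:tube} with $T=\delta t/2$, restarting at the times
$T,2T,\dots$ that are less than $t$. For each copy this gives
\[
\E\int_{\delta t}^t\sum_{|j-vu|\le w}\chi_j(u)\,du\le C_\delta t^{1/6}.
\]
So on the above event, $N_t-N_{\delta t}$ is bounded by a variable of mean at
most $C_\delta t^{1/6}$. Let $t\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $\mu\ne0$ be an eigenvalue, and let $f$ be a corresponding eigenfunction of
the generator acting on functions. Then $f$ is not constant. Choose
$\eta,\eta'$ that maximize $|f(\eta)-f(\eta')|$, and run the coupling from
these states. Since
\[
e^{\mu t}\big(f(\eta)-f(\eta')\big)=\E\big[f(\eta(t))-f(\eta'(t))\big],
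\]
we get $|e^{\mu t}|\le\Prob(t_*>t)\le\Prob(Y_t\le L)\le Ce^{\theta L-ct}$.
Letting $t\to\infty$ with $L$ fixed gives $\operatorname{Re}\mu\le-c$.
\end{proof}

The front also shows that distant spins are nearly uncorrelated in the steady
state. This is where we use that the source flips $s_0$.

\begin{lem}\label{lem:decor}
Let $n\ge2$ and $0\le j_1<\dots<j_n<L$. Put $j=j_n$ and $g=j_n-j_{n-1}$. Then
\[
|\av{s_{j_1}\cdots s_{j_n}}|\le C\sqrt j/g+(q/p)^{L-j}.
\]
\end{lem}

\begin{proof}
We may assume that $g>\sqrt j$ and that $j$ is large, since otherwise the bound
is trivial. Start $s$ from the steady state and put $s'(0)=-s(0)$. Both copies
are then stationary. Let $t=(j-g/2)/v$. By part 2 of
Proposition~\ref{prop:front}, $Y_t>j-g$ except with probability $C\sqrt j/g$.
In that case the copies agree at $j_1,\dots,j_{n-1}$ at time $t$.

Now consider the dual path from $(j,t)$, whose mean endpoint is $g/2$. It goes
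below $g/4$ with probability at most $Cj/g^2$, by Doob's inequality. It visits
$L$ with probability at most $(q/p)^{L-j}$. It meets a defect of either copy at
a site $\ge g/4$ with probability at most $C/\sqrt g$, by
Corollary~\ref{cor:dil}. If none of this happens, then
\[
s_j(t)=s_{X_t}(0)=-s'_{X_t}(0)=-s'_j(t).
\]
Both $j/g^2$ and $1/\sqrt g$ are at most $\sqrt j/g$. So, outside an event
whose probability is at most the claimed bound, the products
$s_{j_1}\cdots s_{j_n}$ in the two copies are opposite at time $t$. They have
the same expectation, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
The coupling bounds $d_L(t)$ by the maximum of $\Prob(Y_t\le L)$ over pairs of
initial states. For $t=(L+zb_L)/v$ we have $\sigma\sqrt t\sim b_L$. The upper
bound therefore follows from part 3 of Proposition~\ref{prop:front}.

For the lower bound, start from the empty state. Define a second front $Z$,
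with $Z_0=0$, as follows.
\begin{itemize}
\item $Z\to Z+1$ at a left arrow at site $Z$, and at any event at site $Z$ if
$Z=0$ or $\chi_Z=1$.
\item $Z\to Z-1$ at a right arrow at site $Z-1$, provided that $Z\ge2$ and
$\chi_{Z-1}=0$.
\end{itemize}
There is never a particle to the right of $Z$. Indeed, events at sites $j>Z$
have no effect, an event at $Z$ that can put a particle at $Z+1$ raises $Z$,
and an event that lowers $Z$ leaves the old site $Z$ empty.

The process $Z$ jumps up at rate at least $p$ and down at rate at most $q$,
with bounded total rate. So it satisfies \eqref{eq:hyp} with $y=0$ and a fixed
$\gamma$. Its drift is $v$ unless $Z\le1$ or $\chi_{Z-1}+\chi_Z>0$. Hence
Corollary~\ref{cor:dil} gives $\E|Z_t-vt|\le C\sqrt t$ for $t\ge1$. At time
$t=(L-3A\sqrt L)/v$, the interval $(L-2A\sqrt L,L]$ is thus empty with
probability at least $1-C/A$.

To estimate the same event in the steady state, choose sites $j_0<\dots<j_n$ in
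$[L-2A\sqrt L,\,L-A\sqrt L]$ with spacing $\lfloor A\sqrt L/(2n)\rfloor$. If the
interval is empty, their spins are all equal. By Lemma~\ref{lem:decor}, this
has probability
\[
\Big\langle\prod_{i=1}^n\frac{1+s_{j_{i-1}}s_{j_i}}2\Big\rangle
\le2^{-n}+\frac{Cn}A+o(1).
\]
So $d_L(t)\ge1-2^{-n}-Cn/A-o(1)$. Let $L\to\infty$, then $A\to\infty$, and
finally $n\to\infty$.
\end{proof}

\section{The steady state}\label{sec:ss}

In this section the process is stationary, $k\to\infty$, and $\ell=k^{2/3}$.
We follow dual paths from the neighbourhood of $k$ back to the neighbourhood
of $\ell$. Since $\ell\to\infty$, they are unlikely to meet a defect. Since
$\ell=o(k)$, the paths that have not merged arrive at nearly independent spins.

\begin{prop}\label{prop:parity}
Let $x_1<\dots<x_{2n}$ be fixed. Suppose that $(i_m-k)/b_k\to x_m$ for each
$m$, and that $L-i_{2n}\to\infty$. Then
$\av{s_{i_1}\cdots s_{i_{2n}}}\to H(x_1,\dots,x_{2n})$.
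\end{prop}

\begin{proof}
Let $T=(k-\ell)/v$, and let $X^m$ be the dual path from $(i_m,T)$. With
probability $1-o(1)$ all these paths stay in $[\ell/2,L-1]$ and end below
$2\ell$. By Corollary~\ref{cor:dil}, with probability $1-o(1)$ they also meet
no defect. Hence
\[
\av{s_{i_1}\cdots s_{i_{2n}}}=\E\prod_{m=1}^{2n}s_{X^m_T}(0)+o(1).
\]
Condition on the paths, which are independent of $s(0)$. If every cluster of
paths has even size, the product is $1$. Otherwise it reduces to a product over
at least two distinct sites.

The difference of two paths is a symmetric walk absorbed at $0$. So it lies in
$(0,k^{5/12}]$ at time $T$ with probability $O(k^{-1/12})$. If the distinct
endpoints are more than $k^{5/12}$ apart and lie in $[\ell/2,2\ell]$, then
Lemma~\ref{lem:decor} bounds the conditional expectation of the reduced product
by $O(k^{-1/12})$.

It remains to find the probability that every cluster is even. Since
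$\sigma\sqrt T\sim b_k$, it tends to $H(x_1,\dots,x_{2n})$, by the invariance
principle for finitely many coalescing random walks and their merging times
\cite{Arratia}.
\end{proof}

The density is itself of order $k^{-1/2}$, so it needs a finer estimate. We
first obtain it on average.

\begin{prop}\label{prop:average}
Let $n=\lceil k^{5/6}\rceil$. Let $I\subset[k-2n,k+2n]$ consist of $n$
consecutive sites, none larger than $L-n$. Then
\[
\frac1n\sum_{i\in I}\av{\eta_i}\sim\frac1{2\sqrt\pi\,b_k}.
\]
\end{prop}

\begin{proof}
For $i\in I$ put $T=T_i=(i-\ell)/v$, and let $X,X'$ be the dual paths from
$(i-1,T)$ and $(i,T)$. Except with probability $O(\exp(-ck^{1/3}))$, they stay
in $[\ell/2,L-1]$ and end below $2\ell$. Let $\varepsilon_i$ be the probability
that they meet a defect at a site $\ge\ell/2$ no later than their merging. By
Lemma~\ref{lem:dual},
\[
\av{\eta_i}=\Prob\big(s_{X_T}(0)\ne s_{X'_T}(0)\big)
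+O(\varepsilon_i)+o(k^{-1/2}).
\]
Given endpoints $j<j'$, the probability on the right is
$(1-\av{s_js_{j'}})/2$. If $j'\le2\ell$ and $j'-j>k^{5/12}$, this is
$1/2+o(1)$ by Lemma~\ref{lem:decor}. By \eqref{eq:h}, the event
$0<X'_T-X_T\le k^{5/12}$ has probability $o(k^{-1/2})$. So, uniformly in $i$,
\[
\Prob\big(s_{X_T}(0)\ne s_{X'_T}(0)\big)\sim\tfrac12h(T_i)
\sim\frac1{2\sqrt\pi\,b_k}.
\]
Finally, Lemma~\ref{lem:dual}, \eqref{eq:G} and Corollary~\ref{cor:dil} give
\[
\sum_{i\in I}\varepsilon_i
\le2\nu\int_0^{2k/v}h(u)\,du\sum_{j\ge\ell/2}\av{\chi_j}
\le C\sqrt{k/\ell}=Ck^{1/6}.
\]
This is negligible compared with $n/b_k$, which has order $k^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Let $e_j=\av{r_j\eta_j\eta_{j+1}}$ be the mean rate of annihilation at the bond
$(j,j+1)$, so that $e_L=0$. For $1\le j<L$, the stationarity of $\eta_{j+1}$ and
condition (iii) give, respectively,
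\begin{align}
J_j-J_{j+1}&=e_j+e_{j+1}\ge0,\label{eq:balance}\\
J_j&=p\av{\eta_j}-q\av{\eta_{j+1}}+O(\av{\chi_j}).\label{eq:current}
\end{align}
Put $\rho_k=1/(2\sqrt\pi\,b_k)$. For $I$ as in Proposition~\ref{prop:average},
summing \eqref{eq:current} gives
\[
\sum_{i\in I}J_i=v\sum_{i\in I}\av{\eta_i}+O(1)\sim nv\rho_k.
\]
By \eqref{eq:balance}, $J_j$ is nonincreasing in $j$. Taking $I=(k-2n,k-n]$
gives $J_k\le(1+o(1))v\rho_k$ for all $L\ge k$. If $L\ge k+2n$, taking
$I=(k,k+n]$ gives the matching lower bound. If $L<k+2n$, then $J_k\ge J_L$ and
$\rho_L\sim\rho_k$. So for the current it remains to bound $J_L$ from below.

We first record a pointwise bound. We now know that $J_j\le C/\sqrt j$ for all
$j$. Also $\kappa\av{\eta_L}\le J_L$, while \eqref{eq:current} and
Corollary~\ref{cor:dil} give $p\av{\eta_j}\le q\av{\eta_{j+1}}+C/\sqrt j$ for
$j<L$. Since $q<p$, iteration yields
\begin{equation}\label{eq:upper}
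\av{\eta_j}\le C/\sqrt j\qquad(1\le j\le L).
\end{equation}

Fix $\varepsilon>0$, and put $t=\varepsilon b_L/v$ and
$i=L-\lfloor L^{1/4}\rfloor$. The spin $s_L$ flips exactly when a particle
leaves on the right, so
\[
tJ_L\ge\Prob\big(s_L(0)\ne s_L(t)\big).
\]
By \eqref{eq:upper}, with probability $1-o(1)$ we have $s_L=s_i$ at both times
$0$ and $t$. With probability $1-o(1)$, the dual path $X$ from $(i,t)$ stays in
$[L/2,L-1]$, meets no defect, and ends within $L^{1/3}$ of
$i-\varepsilon b_L$. In that case $s_i(t)=s_{X_t}(0)$. The path is independent
of $s(0)$, so Proposition~\ref{prop:parity} gives
\[
tJ_L\ge\Prob\big(s_i(0)\ne s_{X_t}(0)\big)-o(1)
=\tfrac12\big(1-F(\varepsilon)\big)-o(1).
\]
As $\varepsilon\to0$ we have $(1-F(\varepsilon))/\varepsilon\to1/\sqrt\pi$.
Hence $J_L\ge(1-o(1))v\rho_L$, which completes the proof for the current.

For the density, let $k<L$ and $k'=\min\{k+R,L\}$. If $k$ is crowded, then by
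part 1 of Lemma~\ref{lem:tag} an annihilation occurs inside $[k-R,k']$ within
unit time, with probability at least $c$. By stationarity and
\eqref{eq:balance},
\[
c\av{\chi_k}\le\sum_{j=k-R}^{k'-1}e_j\le J_{k-R}-J_{k'}=o(k^{-1/2}).
\]
So \eqref{eq:current} becomes
$p\av{\eta_k}-q\av{\eta_{k+1}}=(1+o(1))v\rho_k$. This is the claim if $q=0$.
If $L-k\to\infty$, iterate it a fixed number $m$ of times and use
\eqref{eq:upper}. We obtain
\[
\av{\eta_k}=\big(1-(q/p)^m+o(1)\big)\rho_k+O\big((q/p)^mk^{-1/2}\big),
\]
and the claim follows on letting $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 4]
By part 3, $\E\Xi_k(I)\to|I|/(2\sqrt\pi)$ for every bounded interval $I$. So
the $\Xi_k$ are tight. Any subsequential limit $\Xi'$ is an integer-valued
measure with $\E\Xi'(I)\le|I|/(2\sqrt\pi)$. In particular it has no fixed
atoms, and the counts in finitely many bounded intervals converge jointly along
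the subsequence.

With $i_m=\lfloor k+x_mb_k\rfloor$ we have
$(-1)^{\Xi_k((x_1,x_2])}=s_{i_1}s_{i_2}$. Proposition~\ref{prop:parity} and
Theorem~\ref{thm:TZ} thus show that the parities of $\Xi'$ on finitely many
intervals have the same joint law as those of $\Xi$.

Let $\Xi''$ be the simple point process formed by the atoms of $\Xi'$ of odd
multiplicity. Its count in an interval is the limit of the number of cells of
odd $\Xi'$-mass in finer and finer dyadic subdivisions. The count of $\Xi$ is
recovered from its parities in the same way, so $\Xi''$ has the law of $\Xi$.
Now $\Xi''\le\Xi'$ and $\E\Xi''(I)=|I|/(2\sqrt\pi)\ge\E\Xi'(I)$. Therefore
$\Xi'=\Xi''$ almost surely.
\end{proof}

We now specialize to the original rates.

\begin{cor}\label{cor:AM}
In the model of \cite{AM} with any $\alpha,\beta,\lambda>0$, the spectral gap
is bounded below uniformly in $L$, and there is cutoff at time $L$ with a
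window of order $\sqrt L$. As $k\to\infty$, uniformly in $L>k$,
\[
\av{\eta_k}\sim\frac1{2\sqrt{\pi k}},\qquad
\av{\eta_L}\sim\frac1{2\beta\sqrt{\pi L}},
\]
\[
\sum_{j=k}^{L-1}\av{\eta_j\eta_{j+1}}
=\frac1{4\lambda\sqrt\pi}\Big(\frac1{\sqrt k}-\frac1{\sqrt L}\Big)
+o\Big(\frac1{\sqrt k}\Big).
\]
If $(L-k)/\sqrt k\to\infty$, the particles around $k$, with distances divided
by $\sqrt{2k}$, converge to the bulk process of real eigenvalues of the real
Ginibre ensemble.
\end{cor}

\begin{proof}
Here $J_L=\beta\av{\eta_L}$ and $e_j=\lambda\av{\eta_j\eta_{j+1}}$. Summing
\eqref{eq:balance} gives $J_k-J_L=2\sum_{j=k}^{L-1}e_j-e_k$, and
$e_k\le J_k-J_{k+1}=o(k^{-1/2})$. All the statements now follow from
Theorems~\ref{thm:TZ} and \ref{thm:main}.
\end{proof}

\section{Concluding remarks}

The spectral gap of Theorem~\ref{thm:AS} and the density law of \cite{AM}
reflect properties of driven annihilation in general. The gap survives, and
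the leading asymptotics of the density, the current and the mixing time depend
only on the motion of an isolated particle. The annihilation rate remains
visible at short distances. By Corollary~\ref{cor:AM}, adjacent pairs become
more frequent in inverse proportion to $\lambda$, which keeps the loss of
particles unchanged.

Several finer questions remain open. We have not identified the limit of the
gap for $\lambda\ne1$, nor the exact cutoff profile, and we do not claim that
the Gaussian upper bound is attained. Our formula for adjacent pairs is a
summed one. We expect, but have not proved, that
$\av{\eta_k\eta_{k+1}}\sim(8\lambda\sqrt\pi)^{-1}k^{-3/2}$ away from the right
boundary. The dual paths use nearest-neighbour hopping, so longer jumps would
need a further argument. Finally, our constants degenerate as $\lambda\to0$, as
they must. It would be interesting to describe how the three phases of the
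TASEP reappear when $\lambda$ tends to zero with $L$.

\end{document}
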